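\documentclass[leqno,a4paper,twoside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exp}[Thm]{Example}

\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mT}{\mathcal T}
\newcommand{\mV}{\mathcal V}
\newcommand{\bR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\holG}{\hol_x^{\mathrm{Gal}}}
\newcommand{\holC}{\hol_x^{\mathrm{C}}}
\newcommand{\HolS}{(\Hol_x)_{\overline{0}}}
\newcommand{\og}{\overline{\gamma}}

\begin{document}

\begin{center}
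{\LARGE\textsc{Two Gauges for the Twofold Theorem\\[1mm] of Super Holonomy}}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Groeger's Twofold Theorem states that Galaev's holonomy supergroup and the
holonomy functor of a connection on a supermanifold have the same invariant
vectors and submodules. We give a short proof of this theorem and of the
accompanying Comparison Theorem, for general $S$-points. Each implication
comes from a choice of gauge, which is radial in a chart of the supermanifold
for the one and radial in the auxiliary Graßmann variables for the other.
The proof also shows that $m+1$ auxiliary generators suffice in odd
dimension $m$. For $m\geq 1$, this bound is optimal.
\end{abstract}

\section{Introduction}

Classical holonomy has two descriptions, by parallel transport around loops
and, through the Ambrose-Singer theorem, by parallel translates of the
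curvature \cite{KN63}.

On a supermanifold, ordinary loops do not detect the odd directions, and the
two descriptions lead to different theories. Galaev \cite{Gal09} starts from
the curvature. Including its covariant derivatives among the generators, he
obtains a super Lie algebra $\holG$ and, from there, a supergroup.
Groeger \cite{Gro14} starts from loops. Letting them depend on the odd
parameters of a superpoint $T$, he obtains a Lie group $\Hol_x(T)$ with Lie
algebra $\hol_x(T)$ for every $T$. The two main theorems of \cite{Gro16}
relate these theories, allowing the connection and the base point $x$ to
depend on a further, fixed superpoint $S$. Informally, they read as follows.

\begin{Thm}[Twofold Theorem]
\label{thmIntroTwofold}
If $T$ is sufficiently large, then $\Hol_x(T)$ and Galaev's supergroup fix
the same vectors and preserve the same submodules of the fibre at $x$.
\end{Thm}

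\begin{Thm}[Comparison Theorem]
\label{thmIntroComparison}
The coefficients that occur when elements of the Lie algebras $\hol_x(T)$ are
expanded in the generators of $\mO_T$ make up $\holG$.
\end{Thm}

The only earlier proof known to us is that of \cite{Gro16}, which completes
a sketch in \cite{Gro14}. It first establishes the Comparison Theorem, by
differentiating parallel transport repeatedly in odd directions and filtering
the resulting commutators by order. Two further inductions translate between
derivatives of pullbacks and pullbacks of higher derivatives, one of them at
special points whose number of generators grows with the order. The Twofold
Theorem is then deduced by means of the functor of points of Galaev's
supergroup and of stabiliser supergroups.

We replace these steps by two choices of gauge. In the radial gauge of a
chart, the connection coefficients are velocities of curves in $\Hol_x(T)$.
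A super Lie algebra that contains them therefore contains all covariant
derivatives of the curvature at once. In the other direction, we trivialise
the bundle along a path such that the Euler vector field of $T$ acts by its
ordinary derivative. An induction on the Graßmann degree then shows that the
equation of parallel transport has its coefficients in $\holG$. The Twofold
Theorem follows directly, without passing through the Comparison Theorem or
the theory of super Lie groups. The first gauge also makes it effective.

\begin{Prp}
\label{prpIntroBound}
On a supermanifold of odd dimension $m$, Thm.~\ref{thmIntroTwofold} holds as
soon as $\mO_T$ has $m+1$ generators. For $m\geq 1$, it may fail with $m$
generators.
\end{Prp}

Neither gauge is new. The first is the Fock-Schwinger gauge, and our use of
it is modelled on the classical reduction theorem (Chp.~II of \cite{KN63}).
The device of substituting Graßmann generators for odd coordinates is taken
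from \cite{Gro14}. The second gauge, along with its recursion, is the
transversal gauge of Harnad, Hurtubise, L\'egar\'e and Shnider
\cite{HHLS85,HS86}. They use it on superspace for the constraints of super
Yang-Mills theory, whereas we apply it on the parameter space $T$. A related
recursion in odd coordinates underlies Galaev's study of parallel sections
\cite{Gal09}. Our contribution is to reduce both theorems to these two gauges.
No result of \cite{Gro16} is used.

Sec.~\ref{secTwofold} fixes the setting, states the theorems precisely and
derives the Twofold Theorem from two propositions, one for each gauge.
Sec.~\ref{secGauges} contains the proofs of these propositions and of the
Comparison Theorem.

\section{The Twofold Theorem}
\label{secTwofold}

We begin by recalling the two theories in the generality of \cite{Gro16}.
The precise forms of Thm.~\ref{thmIntroTwofold} and
Thm.~\ref{thmIntroComparison} are Thm.~\ref{thmTwofold} and
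Thm.~\ref{thmComparison}, while Prp.~\ref{prpIntroBound} consists of
Thm.~\ref{thmTwofold} and Exp.~\ref{expSharp}.

Throughout, $M$ is a supermanifold of dimension $n|m$ in the sense of
\cite{Lei80}, $\mE$ is a super vector bundle on $M$, and $S=\bR^{0|L}$.
We fix an $S$-connection $\nabla$, that is, an $\mO_S$-linear connection on
$\mE_S=\mO_S\otimes\mE$, with curvature $R$, and a point $x:S\to M$. We set
\[
\mE_x:=x^*\mE\,,\qquad\fgl_x:=\End_{\mO_S}(\mE_x)\,.
\]
Both are finite-dimensional over $\bR$. An $S$-path $\gamma:x\to y$ is a
piecewise smooth morphism $S\times[0,1]\to M$ with end points $x$ and $y$,
and $P_\gamma:x^*\mE\to y^*\mE$ denotes parallel transport along it.
Brackets are supercommutators, and subalgebras are graded.

Let $T=\bR^{0|L'}$, with $\mO_T$ generated by $\eta^1,\ldots,\eta^{L'}$.
For a subspace $V$ of $\mE_x$ or $\fgl_x$, we write $V_T:=\mO_T\otimes V$.
Data over $S$ are regarded as data over $S\times T$ by extension of scalars.
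The fibre at $x$ then becomes $(\mE_x)_T$, and its endomorphisms are the sums
$B=\sum_I\eta^I\otimes B_I$ with \emph{coefficients} $B_I\in\fgl_x$. If $B$
is even, then $B_I$ is homogeneous of the parity of $\eta^I$.

The group $\Hol_x(T)$ consists of the parallel transports along
$S\times T$-loops at $x$. It contains $\HolS:=\Hol_x(\bR^{0|0})$. We take the
following basic fact from Sec.~3.1 of \cite{Gro14}, as does \cite{Gro16}.

\begin{Thm}[Ambrose-Singer]
\label{thmAS}
$\Hol_x(T)$ is an immersed Lie subgroup of the group of even automorphisms of
$(\mE_x)_T$, with identity component given by the contractible loops. Its Lie
algebra $\hol_x(T)$ is generated by the operators
\begin{equation}
\label{eqnAS}
P_\gamma^{-1}\,R_y(u,v)\,P_\gamma\,,\qquad
\gamma:x\to y\ \text{an $S\times T$-path}\,,\quad
u,v\in(y^*\mT M)_{\overline{0}}\,.
\end{equation}
\end{Thm}

The generators (\ref{eqnAS}) will be needed for the Comparison Theorem only.
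In the next definition, the tensors $\nabla^kR$ are formed with the help of
an auxiliary $S$-connection on the tangent sheaf $\mT M$.

\begin{Def}
Galaev's algebra $\holG\subseteq\fgl_x$ is the real super Lie algebra
generated by all $P_\gamma^{-1}(\nabla^k_{Y_k,\ldots,Y_1}R)_y(u,v)P_\gamma$,
where $k\geq 0$, $\gamma:x\to y$ is an $S$-path and $Y_i,u,v\in y^*\mT M$.
We abbreviate $\fg:=\holG$.
\end{Def}

Galaev's supergroup is given by the Harish-Chandra pair with super Lie algebra
$\fg$ whose Lie group is generated by $\HolS$ and $\exp\fg_{\overline{0}}$.
Invariance under it thus means invariance under both $\HolS$ and $\fg$.

As in Sec.~4 of \cite{Gal09}, the auxiliary connection can be eliminated.
Let $\mR\subseteq\End(\mE_S)$ be the smallest subsheaf of
$\mO_{S\times M}$-modules which contains all $R(Y,Z)$ and is closed under
$F\mapsto[\nabla_Y,F]$, for local vector fields $Y,Z$ along $M$. By
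definition, $(\nabla^{k+1}_{Y_{k+1},\ldots,Y_1}R)(Y,Z)$ differs from
$[\nabla_{Y_{k+1}},(\nabla^k_{Y_k,\ldots,Y_1}R)(Y,Z)]$ by values of
$\nabla^kR$. Hence the values of the tensors $\nabla^kR$ span $\mR$.
Since vectors in $y^*\mT M$ extend to local vector fields, $\fg$ is generated
by the operators
\begin{equation}
\label{eqnGalaev}
P_\gamma^{-1}F_yP_\gamma\,,\qquad
\gamma:x\to y\ \text{an $S$-path}\,,\quad F\in\mR\ \text{defined near $y$}\,,
\end{equation}
where $F_y:=y^*F$. In particular, $\fg$ is an $\mO_S$-module.

\begin{Def}
Let $\holC\subseteq\fgl_x$ be the set of all sums $b_0+b_1$, where $b_0$ is
an even and $b_1$ an odd coefficient of elements of the algebras $\hol_x(T)$,
with $T$ arbitrary. We call $T$ \emph{large} if all such coefficients already
occur for $\hol_x(T)$.
\end{Def}

This is the condition on $T$ imposed in (2) of \cite{Gro16}.

\begin{Thm}[Comparison Theorem]
\label{thmComparison}
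$\holC=\holG$. Moreover, every $T$ with sufficiently many generators is large.
\end{Thm}

The work lies in the following two propositions, to be proved in
Sec.~\ref{secGauges}. The first bounds $\fg$ in terms of loops, and the
second controls parallel transport in terms of $\fg$.

\begin{Prp}
\label{prpChart}
Let $L'>m$, and let $\fa\subseteq\fgl_x$ be a super Lie subalgebra which is
an $\mO_S$-module. If $\hol_x(T)\subseteq\fa_T$, then $\fg\subseteq\fa$.
\end{Prp}

\begin{Prp}
\label{prpEuler}
Let $T$ be arbitrary, $\gamma:x\to y$ be an $S\times T$-path, and $\og$ be the
$S$-path obtained by setting all $\eta^i$ to zero. There are a piecewise
smooth curve $A$ of even elements of $\fg_T$ and an even isomorphism
$\Phi_1:(\mE_x)_T\to y^*\mE$ such that
\begin{equation}
\label{eqnFactor}
P_\gamma=\Phi_1\,G(1)\,,\qquad\text{where}\quad\dot G=-AG\,,\quad G(0)=1\,.
\end{equation}
Moreover, $\Phi_1^{-1}R_y(u,v)\Phi_1\in\fg_T$ for all $u,v\in y^*\mT M$, and
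$\Phi_1=P_{\og}$ if $y=x$.
\end{Prp}

\begin{Thm}[Twofold Theorem]
\label{thmTwofold}
Assume that $T$ is large, or that $L'>m$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A vector $X_x\in\mE_x$ is fixed by $\Hol_x(T)$ if and only if it is
fixed by $\HolS$ and annihilated by $\holG$.
\item For an $\mO_S$-submodule $\mF_x\subseteq\mE_x$, the group $\Hol_x(T)$
preserves $(\mF_x)_T$ if and only if $\HolS$ and $\holG$ preserve $\mF_x$.
\end{enumerate}
In either case, invariance for this $T$ is equivalent to invariance for all $T$.
\end{Thm}

This contains Thm.~2.13 of \cite{Gro16}, where $T$ is large and $\mF_x$ is free.

\begin{proof}
Put $(W,W'):=(\bR X_x,0)$ in case (i) and $(W,W'):=(\mF_x,\mF_x)$ in case (ii).
Let $\fa$ be the span of all homogeneous $b\in\fgl_x$ with $bW\subseteq W'$.
It is an $\mO_S$-module and closed under composition, hence under brackets.
An even operator maps $W$ into $W'_T$ precisely if it lies in $\fa_T$.
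Since $\fg$ is graded, the two conditions to be compared are
\[
\text{(a)}\quad\HolS\subseteq 1+\fa\ \text{ and }\ \fg\subseteq\fa\,,
\qquad\qquad
\text{(b)}\quad\Hol_x(T)\subseteq 1+\fa_T\,.
\]

Assume (a), and let $\gamma$ be an $S\times T$-loop at $x$, for any $T$.
By Prp.~\ref{prpEuler}, $P_\gamma=P_{\og}\,G(1)$ with $P_{\og}\in 1+\fa$.
The Picard series expresses $G(1)-1$ through integrals of products of the
operators $A(t)\in\fa_T$. Thus $G(1)\in 1+\fa_T$, and (b) holds for all $T$.

Conversely, assume (b) for the given $T$. Then $\HolS\subseteq 1+\fa$ and,
by differentiation, $\hol_x(T)\subseteq\fa_T$. If $T$ is large, this gives
$\holC\subseteq\fa$, so that $\hol_x(T')\subseteq\fa_{T'}$ for every $T'$.
Under either assumption on $T$, the inclusion therefore holds for a superpoint
with more than $m$ generators, and Prp.~\ref{prpChart} yields
$\fg\subseteq\fa$.
\end{proof}

The bound $L'>m$ cannot be lowered.

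\begin{Exp}
\label{expSharp}
Let $S=\bR^{0|0}$ and $M=\bR^{0|m}$ with $m\geq 1$. Let $\mE$ be free on $Z_1$
and $Z_2$, of parities $0$ and $m+1$, and define $N$ by $NZ_1=Z_2$ and
$NZ_2=0$. Consider the connection
\[
\nabla_{\partial_{\theta^1}}=\partial_{\theta^1}+\theta^1\cdots\theta^mN\,,
\qquad\nabla_{\partial_{\theta^i}}=\partial_{\theta^i}\quad(i>1)\,.
\]
Along a $T$-path, the connection term contains a product of $m+1$ odd elements
of $\mO_T$. Hence $\Hol_x(T)$ is trivial for $L'\leq m$. On the other hand,
$R(\partial_{\theta^1},\partial_{\theta^1})=2\theta^2\cdots\theta^mN$, and
differentiation by $\theta^2,\ldots,\theta^m$ shows that $N\in\fg$. So neither
$Z_1$ nor its span is invariant under Galaev's supergroup.
\end{Exp}

\section{The Two Gauges and the Algebra of Coefficients}
\label{secGauges}

We first record the local form of a pullback connection. Let $(\xi^a)$ be
coordinates on $M$, and write $\nabla_a=\partial_a+\Gamma_a$ for the covariant
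derivative along $\partial_a=\partial_{\xi^a}$ in some trivialisation.
For a morphism $\varphi:S\times K\to M$ with components
$\varphi^a:=\varphi^\sharp(\xi^a)$, an even vector field $V$ on $K$ and a
local endomorphism $F$ of $\mE_S$, we have
\begin{equation}
\label{eqnPullback}
\nabla_V=V+\sum_aV(\varphi^a)\,\varphi^*\Gamma_a\,,\qquad
[\nabla_V,\varphi^*F]=\sum_aV(\varphi^a)\,\varphi^*[\nabla_a,F]\,.
\end{equation}
The first formula defines the pullback connection, and the second follows from
the chain rule. As usual, the curvature of this connection is the pullback
of $R$.

\subsection{The Radial Gauge in a Chart}

\begin{proof}[Proof of Prp.~\ref{prpChart}]
Fix an $S$-path $\sigma:x\to y$ and a chart $U\cong\bR^{n|m}$ around $y$ over
which $\mE$ is trivial. We denote its coordinates by $\xi=(\xi^a)$, the odd
ones being $\theta^1,\ldots,\theta^m$, and identify points with their
coordinate vectors. For an $S\times T$-point $z$ of $U$, let $\sigma_z$ be
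$\sigma$ followed by the segment $t\mapsto(1-t)y+tz$. Parallel transport along
the universal segment $t\mapsto(1-t)y+t\xi$ is a linear differential equation
with parameters in $S\times U$. Its solution, composed with $P_\sigma$, is a
trivialisation
\[
\Psi:\mO_U\otimes\mE_x\longrightarrow\mE_S|_U\qquad\text{with}\qquad
z^*\Psi=P_{\sigma_z}\,,\quad y^*\Psi=P_\sigma\,.
\]
In this trivialisation, write $\nabla_a=\partial_a+\Gamma_a$ and
$\Gamma_a=\sum_I\theta^I\Gamma_{a,I}$, with smooth functions
$\Gamma_{a,I}:\bR^n\to\fgl_x$. We claim that they take values in $\fa$.

Fix $a$ and $p\in\bR^n$. Let $\lambda:=1$ if $\xi^a$ is even and
$\lambda:=\eta^{m+1}$ if it is odd. With $e_a$ the $a$-th unit vector, put
\[
z:=(p,\eta^1,\ldots,\eta^m)\,,\qquad c(t):=z+t\lambda e_a\,,\qquad
h(t):=P_{\sigma_{c(t)}}^{-1}\,P_{c|_{[0,t]}}\,P_{\sigma_z}\,.
\]
Then $h(t)$ is the parallel transport along $c|_{[0,t]}$, expressed in the
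trivialisation $\Psi$. So $h$ is smooth, $h(0)=1$, and (\ref{eqnPullback}) gives
\[
-\dot h(0)=\lambda\,z^*\Gamma_a=\sum_I\lambda\eta^I\otimes\Gamma_{a,I}(p)\,.
\]
But $h(t)$ is also the parallel transport around a contractible loop at $x$.
A smooth curve through $1$ that stays in a connected Lie subgroup is tangent to
its Lie algebra (Chp.~3 of \cite{War83}), whence
$\dot h(0)\in\hol_x(T)\subseteq\fa_T$. The monomials $\lambda\eta^I$ with
$I\subseteq\{1,\ldots,m\}$ are linearly independent, and the claim follows.

Thus all $\Gamma_a$ lie in $\mO_U\otimes\fa$. This sheaf of
$\mO_{S\times U}$-modules is closed under partial derivatives and brackets.
It therefore contains
\[
R(\partial_a,\partial_b)=\partial_a\Gamma_b
-(-1)^{|\xi^a||\xi^b|}\partial_b\Gamma_a+[\Gamma_a,\Gamma_b]
\]
and is closed under $F\mapsto[\nabla_a,F]=\partial_aF+[\Gamma_a,F]$. By the
definition of $\mR$, it contains $\Psi^{-1}\mR\Psi$. Pulling back to $y$, we
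find that $P_\sigma^{-1}F_yP_\sigma\in\fa$ for every $F\in\mR$ defined near $y$.
As $\sigma$ was arbitrary, $\fa$ contains all the generators (\ref{eqnGalaev}).
\end{proof}

\subsection{The Radial Gauge in the Graßmann Variables}

\begin{proof}[Proof of Prp.~\ref{prpEuler}]
Let $D:=\sum_i\eta^i\partial_{\eta^i}$ be the Euler vector field of $T$, which
multiplies a monomial of degree $k$ by $k$. Let $\fn\subseteq\mO_T$ be the
nilpotent ideal generated by the $\eta^i$, and let $\mV$ be the module of
sections of $\gamma^*\mE$ over a smooth piece of $\gamma$. Since
$D(\gamma^a)\equiv 0$ modulo $\fn$, formula (\ref{eqnPullback}) shows that
$\nabla_D$ acts on $\fn^k\mV/\fn^{k+1}\mV$ as multiplication by $k$. Hence
$\nabla_D$ maps $\mV$ into $\fn\mV$ and is bijective on $\fn\mV$. It follows
that every section of $\og^*\mE$, that is, every element of $\mV/\fn\mV$, has
a unique lift to $\mV$ which is annihilated by $\nabla_D$.

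The operator $\nabla_D$ is $\mO_S$-linear and contains no $t$-derivative, so
the same statement holds at each fixed time. In particular, lifts agree where
two smooth pieces meet. At a time with $\gamma(t)=x$ we have $\nabla_D=D$, and
the lift of $Z\in\mE_x$ is $1\otimes Z$.

Now lift the parallel sections $t\mapsto P_{\og|_{[0,t]}}Z$, for $Z\in\mE_x$,
and extend $\mO_T$-linearly. This gives even maps
$\Phi_t:(\mE_x)_T\to\gamma(t)^*\mE$, which are invertible because they are so
modulo $\fn$. We have $\Phi_0=1$, and $\Phi_1=P_{\og}$ if $y=x$. In the
trivialisation $\Phi$, by construction,
\begin{equation}
\label{eqnGauge}
\nabla_D=D\,,\qquad\nabla_{\partial_t}=\partial_t+A\quad\text{with}\quad
A\equiv 0\ \text{modulo}\ \fn\,.
\end{equation}
This yields (\ref{eqnFactor}). It remains to prove the two assertions about
$\fg_T$.

Fix $t$. For $F\in\mR$ defined near $\gamma(t)$, put
$\widetilde F:=\Phi_t^{-1}F_{\gamma(t)}\Phi_t$, and let $\widetilde F_k$ be its
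part of degree $k$ in the $\eta^i$. We show by induction on $k$, for all $F$
at once, that $\widetilde F_k\in\fg_T$. The part $\widetilde F_0$ is the
generator (\ref{eqnGalaev}) that belongs to $F$ and $\og|_{[0,t]}$.
By (\ref{eqnPullback}) and (\ref{eqnGauge}),
\[
D\widetilde F=\sum_aD(\gamma^a)\,\widetilde{[\nabla_a,F]}\,,\qquad
[\nabla_a,F]\in\mR\,.
\]
In degree $k>0$, the left hand side is $k\widetilde F_k$. Since $D(\gamma^a)$
has no part of degree zero, the right hand side is an
$\mO_{S\times T}$-linear combination of parts of degree less than $k$ of the
operators $\widetilde{[\nabla_a,F]}$. This completes the induction.

Taking $F=R(\partial_a,\partial_b)$ and forming linear combinations, we obtain
$\Phi_t^{-1}R_{\gamma(t)}(u,v)\Phi_t\in\fg_T$ for all $t$, $u$ and $v$.
Finally, $D$ and $\partial_t$ commute, so that
\[
DA=[D,\partial_t+A]
=\Phi_t^{-1}\,R_{\gamma(t)}\big(d\gamma[D],d\gamma[\partial_t]\big)\,\Phi_t
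\in\fg_T\,.
\]
As $A$ has no part of degree zero, division by the degree gives
$A(t)\in\fg_T$.
\end{proof}

\subsection{Proof of the Comparison Theorem}

\begin{proof}[Proof of Thm.~\ref{thmComparison}]
In the notation of Prp.~\ref{prpEuler}, conjugation by $G(t)$ is the flow of
the linear equation $\dot B=-[A,B]$. It therefore maps $\fg_T$ onto itself.
Consequently, every generator
\[
P_\gamma^{-1}R_y(u,v)P_\gamma
=G(1)^{-1}\big(\Phi_1^{-1}R_y(u,v)\Phi_1\big)G(1)
\]
of $\hol_x(T)$ lies in $\fg_T$, which proves $\holC\subseteq\fg$.

The reverse inclusion is Prp.~\ref{prpChart} with $\fa=\holC$, once we know
that $\holC$ is a super Lie algebra and an $\mO_S$-module. This is Lem.~2.5 of
\cite{Gro16}, and we include a proof along similar lines. The generators
(\ref{eqnAS}) show that $\hol_x(T)$ is closed under multiplication by even
elements of $\mO_{S\times T}$, and that every superalgebra morphism
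$\mO_T\to\mO_{T'}$ maps it into $\hol_x(T')$. Setting $\eta^i=0$ and
subtracting separates the terms that contain $\eta^i$ from the others. So
$\hol_x(T)$ contains each single term $\eta^I\otimes b$ of each of its
elements. Renaming generators and multiplying by an even monomial, we obtain
\begin{equation}
\label{eqnLong}
\eta^J\otimes b\in\hol_x(T')\qquad\text{for all monomials }\eta^J\in\mO_{T'}
\text{ with }|J|-|I|\in\{0,2,4,\ldots\}\,.
\end{equation}
Two coefficients of equal parity may thus be attached to the same monomial,
which shows that their linear combinations are coefficients. Any two
coefficients $b,b'$ may be attached to disjoint monomials $\eta^J,\eta^K$, and
then $[\eta^J\otimes b,\eta^K\otimes b']=\pm\eta^J\eta^K\otimes[b,b']$ shows
that $[b,b']$ is a coefficient. For homogeneous $f\in\mO_S$, multiply
$\eta^J\otimes b$ by $f\eta^K$, with $\eta^K$ disjoint from $\eta^J$ and of the
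parity of $f$, to see that $fb$ is a coefficient. Hence $\holC=\fg$.

Finally, (\ref{eqnLong}) applied to a finite homogeneous basis of $\holC$
shows that every $T'$ with sufficiently many generators is large.
\end{proof}

\end{document}
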